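# The Lee-Yang phenomenon in the Zhang model, with and without dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cessac, Blanchard, Krüger and Meunier studied a Zhang model with a tunable bulk dissipation $h$. They found numerically that the zeros of the generating function of the avalanche size pinch $z=1$ for $h=0$ and not for $h>0$. We prove the first statement in every dimension, without any ergodicity or scaling assumption: each fixed neighborhood of $1$ contains at least $cL^2/(\log L)^3$ zeros. We prove the second in two regimes, through an exponential tail bound that is uniform in the volume. It holds in dimension one for every $h>0$ when $E_c\ge(1+\epsilon)/(1-\epsilon)$. It also holds in every dimension, for every $h>0$, on an open set of parameters $(\epsilon,E_c)$. For the topological pressure of the released energy, which we compute exactly, the dichotomy holds for all parameters.

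---

Bak, Tang and Wiesenfeld [1] proposed that a slowly driven threshold system can become critical without the tuning of a parameter. A basic question about this Self-Organized Criticality (SOC) is whether it needs a local conservation law. For abelian models [2,3] the stationary measure is explicit, and bulk dissipation is known to produce exponential decay [4]. The Zhang model [5] is not abelian, since a site passes on an amount proportional to its energy. Its stationary measure is not known in general.

Cessac, Blanchard, Krüger and Meunier [6] added a dissipation parameter $h$ to this model and built a thermodynamic formalism for it. Their main conclusion is that a Lee-Yang phenomenon [7] occurs for $h=0$ only. For $h=0$, the evidence is numerical, and the analysis in [8] assumes that the size distribution converges to a power law. For $h>0$, the numerics are supported by an argument that avalanche sizes are bounded uniformly in $L$. This bound fails in general (Remark 1 below). Later rigorous work concerns entropy and Lyapunov exponents [9], and a conservative one-dimensional version with random additions [10]. We know of no earlier proof of either half of the dichotomy.

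This paper has three results.

- For $h=0$, the zeros pinch $z=1$ in every dimension and for all parameters, with a rate and a lower bound on their number (Theorem 1).
- For $h>0$, in the two regimes named in the abstract, the size has a uniform exponential tail and there is a uniform zero-free disc (Theorem 2).
- The pressure of the released energy has singularities tending to the origin if and only if $h=0$ (Theorem 3).

None of them uses the two SOC conjectures of [6], namely uniqueness of the stationary state and convergence to a power law.

Section I contains the deterministic properties of the model. Sections II and III treat the conservative and dissipative cases, and Section IV treats the pressure. Section V lists what remains open. Two auxiliary estimates are proved in the Appendix.

## I. Dynamical properties of the finite-size model.

### A. Definitions.

Let $\Lambda=\{1,\dots,L\}^d$ with $L\ge2$, and let $N=L^d$. Fix $E_c>0$, $0<\epsilon<1$ and $h\ge0$, and set

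$$\alpha=\frac{1-\epsilon}{2d},\qquad b=\epsilon^{1+h},\qquad \kappa=\epsilon-b,\qquad \theta=\frac{1-\epsilon}{1-b}.$$

Each site $x$ carries an energy $X_x\ge0$ and is *active* if $X_x\ge E_c$. In one step all active sites *topple* simultaneously. A site that topples with energy $y$ keeps $by$ and sends $\alpha y$ to each of its $2d$ neighbors. Energy sent outside $\Lambda$ is lost, and a further amount $\kappa y$ is dissipated in the bulk.

When no site is active, the configuration is *stable* and a uniformly chosen site is *excited*: it receives one unit of energy. The topplings that follow form an *avalanche*. Its *size* $s$ is the number of topplings, and its *area* is the number of distinct toppled sites. Its *released energy* $m$ is the sum of the energies $y$ of its topplings. The toppled sites of a non-empty avalanche form a connected set containing the excited site.

Start from any distribution on stable configurations, and let $s_t$ be the size of the $t$-th avalanche. We denote by $P_L$ any limit point, as $T\to\infty$, of

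$$\frac1T\sum_{t=1}^T\mathrm{Prob}[s_t=\cdot\,].$$

Limit points exist because $s$ is bounded for fixed $L$, by (2) below. The size distribution of every stationary state is one of them. Put

$$Z_L(z)=\sum_nP_L(n)z^n .$$

Let $\delta_L$ be the distance from $1$ to the zeros of $Z_L$. Let $J_L(r)$ be the number of zeros of $Z_L(e^t)$ in $|t|<r$, with multiplicity. For $r\le1$, it counts zeros of $Z_L$ that satisfy $|z-1|<2r$.

Positive constants $c,C$ may depend on $d,\epsilon,E_c,h$. They never depend on $L$ or on the choice of $P_L$.

### B. Balance equation.

Let $\Pi$ be the transition matrix of the simple random walk killed outside $\Lambda$. Set

$$H=(1-b)(I-\theta\Pi),\qquad G=H^{-1}=\frac1{1-b}\sum_{k\ge0}\theta^k\Pi^k,\qquad g=G\mathbf 1 .$$

The matrix $G$ is symmetric and nonnegative.

Consider a stretch of evolution from a stable configuration $X$ to a configuration $X'$. Let $\nu_x$ and $n_x$ be the numbers of excitations and topplings at $x$, and let $u_x$ be the energy released there. The toppling rule gives

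$$Hu=\nu+X-X'. \tag{1}$$

Since $X'\ge0$ and $X<E_c$,

$$E_c\,n\le u\le G\nu+E_c\,g. \tag{2}$$

In particular, avalanches are finite.

Energies never exceed $Y=\max(E_c+1,E_c/\epsilon)$; compare [9, §1]. Indeed, suppose that all energies are at most $Y$. After one step, an inactive site has at most $E_c+(1-\epsilon)Y\le Y$, and an active site has at most $(b+1-\epsilon)Y\le Y$. Hence

$$E_c\,n\le u\le Yn,\qquad E_c\,s\le m\le Ys. \tag{3}$$

Let $a_t$ be the $t$-th excited site. Taking the scalar product of (1) with $g$ gives

$$\sum_{t=1}^Tm_t=\sum_{t=1}^Tg(a_t)+\langle g,X-X'\rangle. \tag{4}$$

This is the counterpart of Dhar's formula for abelian sandpiles [2].

If $h>0$, then $\theta<1$ and $(1-b)(1-\theta)=\kappa$. Therefore

$$g\le 1/\kappa,\qquad G(x,y)\le\theta^{|x-y|_1}/\kappa. \tag{5}$$

If $h=0$, then $(1-\epsilon)g$ is the mean exit time of the walk. The Appendix recalls that

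$$\frac1N\sum_xg(x)\ge cL^2,\qquad g(x)\le Cx_1L,\qquad g(x)\le Cx_1x_2\log L\ \ \text{ if } d\ge2. \tag{6}$$

**Remark 1.** Suppose that $\alpha E_c\ge1$. A bounded number of suitable excitations brings every energy into $[E_c-1,E_c)$ without any toppling. The next excitation topples every site. Hence $\deg Z_L\ge N$ for every $h$, contrary to the uniform bound asserted in [6]. The absence of zeros near $1$ must therefore come from a probability estimate.

### C. Avalanches in one dimension.

In this subsection $d=1$ and

$$E_c\ge\frac{1+\epsilon}{1-\epsilon}. \tag{7}$$

Put $Y_1=E_c/(1-\alpha)$. Condition (7) says that $E_c+1\le Y_1$. Since $b+2\alpha\le1$, we also have

$$E_c+\alpha Y_1=Y_1,\qquad (b+\alpha)Y_1\le E_c,\qquad (b+2\alpha)Y_1\le Y_1 .$$

Call a site a *hole* if its energy is less than $bY_1$. A hole that receives energy from only one neighbor does not become active at that step.

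The next two lemmas extend to $\epsilon>0$ and $h\ge0$ the description by waves and empty sites given in [10].

**Lemma 1.** *Consider an avalanche started at $o$, which is active at step $0$. At every step $t$:*

1. *all energies are less than $Y_1$;*
2. *every active site $x$ satisfies $x-o\equiv t\pmod 2$;*
3. *if $x\ne o$ is active, its neighbor on the side of $o$ was active at step $t-1$; if $o$ is active and $t\ge1$, both its neighbors were active at step $t-1$.*

*In particular, a site active at step $t$ is a hole at step $t+1$.*

**Proof.** The claims hold at step $0$. Assume them up to step $t$. By (ii), a site active at step $t$ has no active neighbor, so it becomes a hole.

Now let $x$ be inactive at step $t$. Suppose first that a neighbor of $x$ farther from $o$ is active. By (iii), $x$ was active at step $t-1$, so it is a hole at step $t$. Its new energy is less than $E_c$ if one neighbor is active, and less than $Y_1$ if both are.

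Otherwise, $x$ can receive energy only from its neighbor on the side of $o$. Its new energy is then less than $E_c+\alpha Y_1=Y_1$, and it is unchanged unless that neighbor is active.

This proves (i) and (iii) at step $t+1$, and (ii) follows. $\square$

For $j\ge0$, let *wave $j$* be the set of sites $x$ that are active at step $|x-o|+2j$. By Lemma 1, every toppling belongs to a wave, and a non-empty wave is an interval containing $o$.

**Lemma 2.**

*(a) A non-empty avalanche leaves a hole at one of its toppled sites.*

*(b) Let $p$ be a hole when an avalanche starts at $o<p$. Let $o\le x_0<p$, and suppose that $x_0$ topples $n<p-x_0$ times. Then no site $x\ge p$ topples, and there is a hole in $[p-n,p]$ at the end. The mirror statement also holds.*

*(c) An avalanche started at $o$ has size $s\le L\min(o,L+1-o)$.*

**Proof.** (a) Take a site that is active at the last step.

(b) Set $p_0=p$. Let $p_{t+1}=p_t-1$ if $p_t-1$ is active at step $t$, and $p_{t+1}=p_t$ otherwise. We claim that, as long as $p_t>x_0$, the site $p_t$ is a hole at step $t$ and no site to its right is active.

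Assume this at step $t$. The sites to the right of $p_t$ stay inactive by Lemma 1(iii). The site $p_t$ receives energy from at most one neighbor, so it stays inactive too. Either it receives nothing and remains a hole, or $p_t-1$ topples and becomes a hole. This proves the claim.

A move at step $t$ is caused by the wave $j$ with $2j=t-(p_t-1-o)$, and this wave contains $x_0$. The index $j$ increases strictly from one move to the next. So there are at most $n$ moves, and $p_t\ge p-n>x_0$ throughout.

(c) Let $r_j$ be the right end of wave $j$, and suppose that wave $j+1$ is non-empty. Lemma 1(iii) gives $r_j>o$. One step after toppling in wave $j$, the site $r_j$ is a hole and has no active neighbor on its right. So it does not belong to wave $j+1$, and $r_{j+1}<r_j$. The same argument applies on the left. There are thus at most $\min(o,L+1-o)$ waves, each with at most $L$ topplings. $\square$

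## II. The conservative case.

### A. Counting zeros.

A diverging mean does not force zeros near $1$, as the binomial law shows. One also needs small values not to be too rare. The following inequality makes this precise. It is in the spirit of the results that deduce Gaussian behavior from zero-free regions [11,12], and it is proved in the Appendix.

**Lemma 3.** *Let $W$ be a random variable with values in $[0,D]$. Let $\Phi(t)=\mathbb E\,e^{tW}$, and let $J(r)$ be the number of zeros of $\Phi$ in $|t|<r$. Then $\Phi$ has no zero with $|\mathrm{Im}\,t|\le1/D$. If $rD\ge1$ and $k=\lceil\log_2(2rD)\rceil$, then*

$$r\,\mathbb E W\le24k^2\big(1-\log\Phi(-r)+kJ(r)\big). \tag{8}$$

**Corollary 1.** *Let $C_0\ge1$. Suppose that $0\le W\le C_0L^2$, that $\mathbb EW\ge L^2/C_0$, and that $\mathrm{Prob}[W\le C_0jL]\ge j/L$ for $j=1,\dots,L$. Then, for large $L$, the smallest modulus of a zero of $\Phi$ lies between $cL^{-2}$ and $CL^{-2}$, where $c,C$ depend only on $C_0$.*

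**Proof.** The lower bound is the first assertion of Lemma 3. For the upper bound, take $2\le A\le L$, $r=A/L^2$ and $j=\lceil L/A\rceil$. Then $\Phi(-r)\ge e^{-2C_0}/A$ and $k\le C\log A$. So (8) gives $J(r)\ge cA/(\log A)^3-C$, which is positive when $A$ is a large constant. $\square$

### B. Lee-Yang phenomenon.

**Theorem 1.** *Let $h=0$, and let $d\ge1$, $0<\epsilon<1$ and $E_c>0$ be arbitrary. For large $L$:*

*(a) for each fixed $r\in(0,1]$, $\;J_L(r)\ge c\,rL^2/(\log L)^3$;*

*(b) if $d\ge2$, then for all $r\in[L^{-2},1]$,*

$$J_L(r)\ge\frac{c\,rL^2}{(\log L)^3}-C(\log L)^{d+3},$$

*and in particular $\delta_L\le CL^{-2}(\log L)^{d+6}$;*

*(c) if $d=1$ and (7) holds, then $cL^{-2}\le\delta_L\le CL^{-2}$.*

**Proof.** By (3), (4) and (6), the mean of $P_L$ is at least $cL^2$. By (2) and (6), we have $s\le D=CL^{d+2}$. So $k\le C\log L$ in Lemma 3. It remains to bound the probability of a small avalanche from below.

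Let $o=(1,\dots,1)$ and $B\subset\Lambda$. Starting from any stable configuration, excite $o$ exactly $M$ times in a row. Summing (2) over $B$ gives

$$E_c\sum_{x\in B}n_x\le Mg(o)+E_c\sum_{x\in B}g(x).$$

Hence one of these $M$ avalanches has at most

$$K=\frac{g(o)}{E_c}+\frac1M\sum_{x\in B}g(x)$$

topplings in $B$.

For $d\ge2$, choose

$$\rho=\lceil g(o)/E_c\rceil+1,\qquad B=\{x\in\Lambda:|x-o|_1\le\rho\},\qquad M=\Big\lceil\sum_{x\in B}g(x)\Big\rceil .$$

Then $K\le\rho$. An avalanche started at $o$ needs more than $\rho$ topplings in $B$ to topple a site outside $B$. So the avalanche found above has size at most $\rho$. By (6), $\rho\le C\log L$ and $M\le C(\log L)^{d+3}$.

Whatever the past, the next $M$ excitations all fall on $o$ with probability $N^{-M}$. Therefore $P_L(s\le\rho)\ge N^{-M}/M$. For $r\le1$ this yields

$$-\log Z_L(e^{-r})\le r\rho+M\log N+\log M\le C(\log L)^{d+4}.$$

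Inserting this in (8) proves (b), and hence (a) for $d\ge2$.

For $d=1$, choose $B=\Lambda$ and $M=\lceil L^{3/2}\rceil$. Then $K\le CL^{3/2}$, and the same argument gives $-\log Z_L(e^{-r})\le CL^{3/2}\log L$. Now (8) gives $J_L(r)\ge c\,rL^2/(\log L)^3-CL^{3/2}$, which proves (a).

Finally, under (7), Lemma 2(c) shows that $s\le L^2$ and $P_L(s\le jL)\ge j/L$. Corollary 1 then gives (c). $\square$

## III. The dissipative case.

### A. Exponential tails and absence of zeros.

**Theorem 2.** *Let $h>0$, and assume one of the following conditions.*

*(i) $d=1$ and $E_c\ge(1+\epsilon)/(1-\epsilon)$.*

*(ii) $d\ge1$ and*

$$\frac{C_*}{1-\epsilon}\le E_c\le\frac1{C_*(1-\epsilon)^2}, \tag{9}$$

*where $C_*$ is a sufficiently large constant depending only on $d$ and $h$.*

*Then $P_L(s\ge n)\le Ce^{-cn}$ for all $L$ and $n$. Moreover $\inf_L\delta_L>0$.*

The window (9) has non-empty interior as soon as $1-\epsilon<C_*^{-2}$. Combining Theorems 1 and 2 gives the following.

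**Corollary 2.** *Let $d=1$ and $E_c\ge(1+\epsilon)/(1-\epsilon)$. The zeros of $Z_L$ accumulate at $1$ if and only if $h=0$.*

The last assertion of Theorem 2 follows from the tail bound. Indeed,

$$|Z_L(z)-1|\le\sum_nP_L(n)\big[(1+|z-1|)^n-1\big],$$

and the right side is less than $1$ on a disc independent of $L$.

It is enough to bound the tail of the area. Each toppling dissipates at least $\kappa E_c$, and sites that do not topple lose no energy. Hence $\kappa E_c\,s\le1+E_c\cdot\text{area}$.

We now pass to continuous time, exciting each site at the rings of an independent Poisson clock of rate $1$. At a fixed time $T$ we add one extra excitation at a site $o$, and call the resulting avalanche the *probe*.

It suffices to find $T$ for which the area of the probe has an exponential tail, uniformly in $L$, in $o$, and in the history before time $0$. We may assume that every site has toppled during that history. To see that this suffices, note two facts.

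- Every site topples after an almost surely finite number of excitations.
- Running the clocks for a time $T$ shifts the index $t$ in the definition of $P_L$ by an independent Poisson variable. Such a shift does not change limits of time averages.

### B. Dimension one.

We prove case (i), with $T=1$. The idea is that dissipation bounds the number of waves entering an unexcited region, while each wave moves a hole by at most one site. A single hole in a long unexcited region is therefore a barrier.

**Blocks.** Put

$$K=\lceil1+1/\kappa\rceil,\qquad M=(\lfloor E_c\rfloor+1)(2K+1).$$

Let $R>2K$ be a large integer, fixed below. Cut $\mathbb Z$ into blocks $I_j=[c_j-3R,c_j+3R]$ with centers $c_j=o+j(6R+1)$. The *guards* of $I_j$ are the four sites $c_j\pm R$ and $c_j\pm2R$.

Let $\tau_j\ge0$ be the first time at which the stable configuration has a hole in $(c_j-R,c_j+R)$. Give the center $c_j$ two independent clocks. Use the first up to and including time $\tau_j$, and the second afterwards. Every other site of $\mathbb Z$ has one clock, and rings outside $\Lambda$ are ignored. By the strong Markov property, the excitations still form independent Poisson processes of rate $1$.

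Let $\xi_k$ be the total number of rings during $[0,1]$ of all the clocks of $I_k$, used or not. The $\xi_k$ are independent Poisson variables of mean $6R+2$.

For $j\ne0$, call $I_j$ *prepared* if, during $[0,1]$, the first clock of $c_j$ rings exactly $M$ times and no other clock of $I_j$ rings. These events are independent and have probability $q=e^{-(6R+2)}/M!$. Call $I_j$ *good* if it is prepared and

$$w_j:=\kappa^{-1}\theta^R\sum_{k\in\mathbb Z}\theta^{|k-j|}\xi_k\le E_c/2 .$$

We take $R$ so large that $\kappa^{-1}\theta^R\le E_c/2$.

**A good block contained in $\Lambda$ stops the probe.** Let $I_j$ be such a block. Every excitation in $I_k$ is at distance at least $R+|k-j|$ from the guards of $I_j$. By (5), $G\nu\le E_c$ at each guard, the probe included. By (2), each guard topples at most $K$ times in total.

We first show that $\tau_j\le1$. Otherwise $c_j$ is excited $M$ times during $[0,1]$. It cannot receive $\lfloor E_c\rfloor+1$ excitations without toppling, so it topples in at least $2K+1$ distinct avalanches. At most $2K$ of them topple $c_j-R$ or $c_j+R$. One of them therefore stays inside $(c_j-R,c_j+R)$. By Lemma 2(a), it leaves a hole there, which is a contradiction.

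From time $\tau_j$ to time $1$, no site of $I_j$ is excited. Apply Lemma 2(b) to each later avalanche, taking for $x_0$ the guard $c_j\pm2R$ on the side where the avalanche starts. The hole moves by at most $2K<R$ sites in total, so it stays strictly between these two guards. None of these avalanches passes it. This includes the probe.

**Good blocks are frequent.** Condition on the set $\mathcal J$ of prepared blocks among $I_1,\dots,I_n$. The $\xi_k$ remain independent. Each of them either equals $M$, or is a Poisson variable conditioned on an event of probability at least $1/2$. Hence, for $0\le\lambda\le1/(6R+2)$,

$$\mathbb E[e^{\lambda\xi_k}\mid\mathcal J]\le e^{C(R+M)\lambda}.$$

Write $\sum_{j\in\mathcal J}w_j=\sum_k\lambda_k\xi_k$. Then $\lambda_k\le C\theta^R$ and $\sum_k\lambda_k\le C\theta^R|\mathcal J|$. Here and in the preceding display, $C$ does not depend on $R$. So we can fix $R$ such that

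$$\mathbb E\Big[\exp\sum_{j\in\mathcal J}w_j\ \Big|\ \mathcal J\Big]\le e^{E_c|\mathcal J|/4}.$$

By Markov's inequality, the conditional probability that no block of $\mathcal J$ is good is at most $e^{-E_c|\mathcal J|/4}$. Averaging over $\mathcal J$, the probe passes beyond $I_n$ with probability at most

$$\big(1-q(1-e^{-E_c/4})\big)^n .$$

The same bound holds on the left, and case (i) follows. $\square$

### C. Arbitrary dimension.

We prove case (ii). We compare the toppling numbers with those of an abelian model, during a time that is long enough for the noise to randomize that model and short enough for the non-abelian corrections to stay small. In this subsection, constants depend only on $d$ and $h$.

**Rescaling.** We may assume $C_*\ge2$, so that (9) gives $\epsilon\ge1/2$ and $Y=E_c/\epsilon$. By convexity of $\epsilon\mapsto\epsilon^{1+h}$,

$$\frac1{1+h}\le\theta\le\theta_0:=\frac1{2-2^{-h}}<1 .$$

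Put

$$\ell=(1-b)E_c,\qquad \zeta=\frac{X-bE_c}{\ell},\qquad \Delta=I-\theta\Pi,\qquad C_1=\frac1{1-\theta_0}.$$

Condition (9) gives

$$\ell\ge C_*,\qquad(1-\epsilon)\ell\le(1+h)/C_* . \tag{10}$$

A configuration is stable when $\zeta<1$. By (1) and (3),

$$\zeta'=\zeta+\nu/\ell-\Delta(n+e),\qquad0\le e\le2(1-\epsilon)n, \tag{11}$$

where $e=u/E_c-n$.

Following [2,10], call a vector $\zeta$ on $B\subset\Lambda$ *allowed* if every non-empty $F\subset B$ contains a site $x$ with $\zeta_x\ge\theta\,\Pi\mathbf 1_F(x)$.

Once every site has toppled, the configuration is allowed. Indeed, take the site $x\in F$ whose last toppling is earliest. It kept at least $bE_c$. It then received at least $\alpha E_c=\ell\theta/2d$ from each of its neighbors in $F$. In particular, all stable configurations from time $0$ on have $\zeta\in[0,1)^\Lambda$.

**The abelian comparison.** Let $\Delta_B$ be the restriction of $\Delta$ to $B$. Its inverse is nonnegative, with row sums at most $C_1$. For $\xi\in\mathbb R^B$, let $U(\xi)$ be the least $k\in\mathbb Z^B$ such that $\xi-\Delta_Bk<1$. This is a version of the least action principle [13]. The least element exists, since the set of such $k$ is non-empty, bounded below and closed under pointwise minima. Put

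$$\varrho(\xi)=\xi-\Delta_BU(\xi).$$

**Lemma 4.** *The map $U$ is nondecreasing. The map $\varrho$ takes values in $[0,1)^B$ and is periodic under $\Delta_B\mathbb Z^B$. If $n\in\mathbb Z^B$ and $\xi-\Delta_Bn$ is stable and allowed, then $n=U(\xi)$.*

**Proof.** Monotonicity and periodicity follow from the definition. If $\varrho_x<0$, lowering $U_x$ by one would preserve stability, contrary to minimality.

For the last assertion, $f=n-U(\xi)$ is nonnegative. Suppose that $\mu=\max f\ge1$, and let $F=\{f=\mu\}$. For every $x\in F$,

$$\Delta_Bf(x)\ge\mu-\theta(\mu-1)-\theta\,\Pi\mathbf 1_F(x)\ge1-\theta\,\Pi\mathbf 1_F(x).$$

Thus $\xi-\Delta_Bn=\varrho(\xi)-\Delta_Bf$ is less than $\theta\,\Pi\mathbf 1_F$ on all of $F$. So it is not allowed. $\square$

**Cubes.** Let $R$ be a large integer, and set

$$A=R^{6d},\qquad\eta=R^{-2d},\qquad T=A\ell^2 .$$

We choose $R$ first and $C_*$ afterwards.

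Tile $\mathbb Z^d$ by cubes $Q$ of side $R$. For a cube meeting $\Lambda$, let $B$ and $B^+$ be the sets of sites of $\Lambda$ within sup-distance $R$ and $R+1$ of $Q$. Let $\partial B$ be the set of sites of $B$ adjacent to $\Lambda\setminus B$. It is at distance at least $R$ from $Q$.

Let $\nu$ count the excitations during $[0,T]$, so that its entries are independent Poisson variables of mean $T$. Let $n$ and $n'$ count the topplings since time $0$, before and after the probe. Put $\bar n=(T/\ell)\Delta^{-1}\mathbf 1$, so that $\bar n\le C_1A\ell$.

Call $Q$ *calm* if $|\Delta^{-1}(\nu-T\mathbf 1)|\le A\ell$ on $B^+$. For a calm cube, (11) gives $|n+e-\bar n|\le A+2C_1$ on $B^+$. Hence $n\le CA\ell$ there, and (10) gives $e\le CA/C_*$. For $R$ large and then $C_*$ large, we obtain

$$e\le\eta/4\ \text{ and }\ |n-\bar n|\le2A\ \text{ on }B^+,\qquad1/\ell\le\eta/4 .$$

The same bounds hold after the probe.

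Now restrict (11) to $B$. With $\xi=(\zeta(0)+\nu/\ell)|_B$, it reads

$$\zeta(T)|_B=\xi+v-\Delta_B(n|_B),\qquad v=\big[\theta\,\Pi(n\mathbf 1_{\Lambda\setminus B})-\Delta e\big]\big|_B .$$

After the probe the same equation holds for $n'$, with an extra term $\mathbf 1_o/\ell$ in $v$. In both cases, if $Q$ is calm, $v$ lies between the two deterministic vectors

$$v^\pm=\theta\,\Pi(\bar n\mathbf 1_{\Lambda\setminus B})|_B\pm(\eta\mathbf 1+2A\mathbf 1_{\partial B}).$$

Lemma 4 then yields

$$U(\xi+v^-)\le n\le n'\le U(\xi+v^+)\quad\text{on }B. \tag{12}$$

Call $Q$ *settled* if $U(\xi+v^-)=U(\xi+v^+)$ on $Q\cap\Lambda$. Given $\zeta(0)$, this event depends only on $\nu|_B$. By (12), the probe topples no site of a cube that is both calm and settled.

**Lemma 5.** *Take $k$ cubes whose sets $B^+$ are disjoint. The probability that none of them is settled is at most $(CR^{-d})^k$. The same bound holds for the probability that none of them is calm.*

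**Proof.** For the first bound, independence reduces us to $k=1$. Let $w=\Delta_B^{-1}(v^+-v^-)$. On $Q\cap\Lambda$,

$$w\le C_1(2\eta+4A\theta_0^R).$$

Write $w=\lfloor w\rfloor+f$, so that $|\Delta_Bf|\le1$. Choose $\omega\in[0,1/\ell)^B$ such that $\Delta_Bf+\omega=j/\ell$ with $j\in\mathbb Z^B$. Then $|j_x|\le2\ell$, and periodicity gives

$$\varrho(\xi+v^++\omega)=\varrho(\xi+v^-+j/\ell).$$

Adding $j/\ell$ to $\xi$ amounts to adding $j$ to $\nu|_B$. Translating a Poisson variable of mean $T$ by one changes its law by at most $T^{-1/2}$ in total variation. Since $\varrho$ takes values in $[0,1)^B$, it follows that, in each coordinate,

$$\big|\mathbb E\varrho(\xi+v^++\omega)-\mathbb E\varrho(\xi+v^-)\big|\le2\ell|B|T^{-1/2}=2|B|A^{-1/2}.$$

We now use the monotonicity of $U$ and the identity $U(\xi)=\Delta_B^{-1}(\xi-\varrho(\xi))$. For $x\in Q\cap\Lambda$,

$$\mathbb E\big[U(\xi+v^+)-U(\xi+v^-)\big]_x\le w_x+C_1/\ell+2C_1|B|A^{-1/2}\le CR^{-2d}.$$

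The difference is a nonnegative integer. Summing over $x$ proves the first bound.

For the second bound, suppose that none of the cubes is calm. There are then distinct sites $x_i\in B_i^+$ and signs $\sigma_i$ such that

$$\sum_y\varphi_y(\nu_y-T)>kA\ell,\qquad\text{where }\varphi=\sum_{i=1}^k\sigma_i\Delta^{-1}(x_i,\cdot).$$

We have $\|\varphi\|_\infty\le C_1$ and $\|\varphi\|_1\le kC_1$, so $\|\varphi\|_2^2\le kC_1^2$. Also $\mathbb Ee^{\lambda(\nu_y-T)}\le e^{T\lambda^2}$ for $|\lambda|\le1$. The exponential Markov inequality with parameter $1/(2C_1^2\ell)$ bounds the probability of this event by $e^{-kA/(4C_1^2)}$. There are at most $(CR^d)^k$ choices of sites and signs, which gives the second bound. $\square$

**End of the proof of Theorem 2.** Suppose that the probe topples sites in at least $p$ cubes. Then there is a connected family of $p$ cubes, containing the cube of $o$, none of which is both calm and settled. There are at most $C^p$ connected families of this size containing that cube.

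Cubes whose indices are congruent modulo $4$ in every coordinate have disjoint sets $B^+$. So the family contains at least $p/(2\cdot4^d)$ cubes with disjoint sets $B^+$, of which either none is calm or none is settled. There are at most $2^p$ choices of this subfamily. By Lemma 5, the total probability is at most

$$2\,(2C)^p\,(CR^{-d})^{p/(2\cdot4^d)} .$$

For $R$ large this is at most $e^{-p}$. A probe of area at least $n$ meets at least $n/R^d$ cubes, so its area has a uniform exponential tail. $\square$

## IV. Topological pressure.

The free energy in [6] is the pressure associated with an avalanche observable. For the released energy, it is

$$\mathcal F_L(\beta)=\lim_{T\to\infty}\frac1T\log\mathbb E\exp\Big(\beta\sum_{t=1}^Tm_t\Big),\qquad\beta\in\mathbb R .$$

**Theorem 3.** *For all $d\ge1$, $0<\epsilon<1$, $E_c>0$, $h\ge0$ and every initial distribution,*

$$\mathcal F_L(\beta)=\log\Big(\frac1N\sum_{x\in\Lambda}e^{\beta g(x)}\Big).$$

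*If $h>0$, this function is analytic in the strip $|\mathrm{Im}\,\beta|<\kappa$ for every $L$. If $h=0$ and $L$ is large, the distance from the origin to its nearest complex singularity lies between $cL^{-2}$ and $CL^{-2}$.*

**Proof.** The last term of (4) is bounded independently of $T$, and the $a_t$ are independent and uniform. This gives the formula. The singularities are the zeros of $\mathbb Ee^{\beta W}$ with $W=g(a_1)$. For $h>0$, apply (5) and the first assertion of Lemma 3. For $h=0$, the hypotheses of Corollary 1 follow from (6). $\square$

## V. Discussion and conclusion.

For $0<\epsilon<1$, the Lee-Yang phenomenon of the conservative Zhang model holds in every dimension and for every stationary state. It follows from the energy balance and does not require a limiting power law. Its absence under dissipation is established on the line under (7), and in every dimension under (9). Several points are not settled here.

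1. *The remaining dissipative parameters.* For $d\ge2$, Theorem 2 needs $\epsilon$ close to $1$, and our constant $C_*$ diverges as $h\to0$. It does not cover arbitrarily small $h$ at fixed $(\epsilon,E_c)$. Nor does it cover the values $d=2$, $\epsilon=0.1$, $E_c=2.2$ simulated in [6]. For those values, Theorems 1 and 3 apply, but a uniform zero-free disc for $Z_L$ at $h>0$ remains open.

2. *The exponent of the first zero.* For $h=0$, it equals $2$ on the line under (7). For $d\ge2$ we prove only that it is at least $2$. The simulations of [6] suggest a value near $2.6$ in the plane.

3. *The case $\epsilon=0$.* We exclude it because the upper bound in (3) is then unavailable.

## APPENDIX

**Proof of Lemma 3.** If $|\mathrm{Im}\,t|\le1/D$, then $\mathrm{Re}\,e^{tW}>0$. So $\Phi(t)\ne0$.

To prove (8), rescale so that $r=1$. Let $t_1,\dots,t_J$ be the zeros of $\Phi$ in the open unit disc, and set

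$$v(t)=\log|\Phi(t)|+\sum_{j=1}^J\log\Big|\frac{1-\bar t_jt}{t-t_j}\Big| .$$

This function is harmonic in the disc, and $v\le D$ by the maximum principle. Each term of the sum is nonnegative in the disc, so $v(0)\ge0$. For real $t\in[-1,1]$, each term is at most $\log(2D)\le k$, because $|\mathrm{Im}\,t_j|>1/D$.

Apply Carathéodory's coefficient bound to the nonnegative harmonic function $D-v$. It shows that, for real $t$, we have $v(t)=\sum_nv_nt^n$ with $|v_n|\le2D$ for $n\ge1$. The Taylor polynomial $p$ of degree $k$ therefore satisfies

$$|v-p|\le2D\,2^{-k}\le1\quad\text{on }[-\tfrac12,\tfrac12].$$

On $[-\frac12,0]$ we have $\Phi(-1)\le\Phi(t)\le1$. Hence, on this interval,

$$|p|\le S:=1-\log\Phi(-1)+kJ .$$

By the extremal property of the Chebyshev polynomial $T_k$, for $t>0$,

$$|p(t)|\le S\,T_k(1+4t)\le S\cosh\big(k\sqrt{8t}\big).$$

At $t_0=1/(8k^2)$ the right side is at most $2S$. Jensen's inequality now gives

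$$t_0\,\mathbb EW\le\log\Phi(t_0)\le v(t_0)\le2S+1\le3S,$$

which is (8). $\square$

**Proof of (6).** Let $(S_n)$ be the walk started at $x$. Since $|S_n-x|^2-n$ is a martingale, the mean exit time from $\Lambda$ is at least the squared distance from $x$ to $\Lambda^c$. This gives the first bound.

The mean exit time from the slab $1\le x_1\le L$ is $d\,x_1(L+1-x_1)$. This gives the second bound.

For $d\ge2$, the mean exit time from $\Lambda$ is at most $d/2$ times that of the planar walk from the square. The latter equals

$$\sum_{j,k=1}^L\frac{c_jc_k}{\lambda_{jk}}\,\sin\frac{j\pi x_1}{L+1}\,\sin\frac{k\pi x_2}{L+1}.$$

Here the $c_j$ are the discrete sine coefficients of the constant $1$, and $|c_j|\le2/j$. The eigenvalues satisfy

$$\lambda_{jk}=\sin^2\frac{j\pi}{2(L+1)}+\sin^2\frac{k\pi}{2(L+1)}\ge\frac{j^2+k^2}{(L+1)^2}.$$

Using $|\sin y|\le|y|$, the sum is at most

$$Cx_1x_2\sum_{j,k\le L}\frac1{j^2+k^2}\le Cx_1x_2\log L. \qquad\square$$
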